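# On the log-normal law and the Lévy frontier on a comb structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport on a comb is studied for an arbitrary convection velocity $v(x)$ and an arbitrary backbone diffusivity $K(x)$. One Legendre transform is shown to determine the tail of the packet within a factor $e$, at all distances and times. A necessary and sufficient condition for the log-normal distribution of Baskin and Iomin is obtained. The frontier of Lévy-like transport is found to lie at $v\propto x\sqrt{\ln x}$, beyond the linear flow. There the packet has a power-law tail with a time-dependent exponent, and each moment diverges at a finite time, which is given in closed form.

---

The comb [1,2] is the simplest geometry in which trapping in dead ends produces fractional kinetics [3]. Baskin and Iomin [4] showed that a backbone flow $v=v_sx^s$ with $s>0$ turns this subdiffusion into superdiffusion. For $s=1$ and a backbone diffusivity $dx^2$ they found the long-time distribution

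$$G(t,x,0)\propto\frac{\ln x}{x}\exp\Big(-\frac{a^2\ln^2x}{4t}\Big),\qquad a=\frac{2\sqrt D}{v_1+d},\tag{1}$$

where $D$ is the diffusivity in the teeth. They regarded this as a frontier case with Lévy-like behavior. Flows with $s>1$ were treated in the Liouville–Green approximation [5]. Exact results were later obtained for the linear flow [6,7], for geometric Brownian motion with a memory kernel [8], and for power-law diffusivities [9]. All of these rely on power-law coefficients. General two-sided estimates for time-fractional equations [10,11] require heat kernel bounds for the underlying motion, and leave unspecified constants in the exponent. For time-changed reflected diffusions, Mijatović and Virgili [12] recently found the mean squared displacement in the power-law regime, but left open the borderline with explosion.

Our aim is to remove the restriction to power laws on the comb. We first estimate the tail of the packet for every flow, with absolute constants. We then determine exactly which flows produce Eq. (1), and which produce power-law tails. Finally, we calculate the moments across the range between the linear flow and escape to infinity.

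We begin with the model. The backbone is the half-line $x\ge1$, $y=0$. The functions $K(x)>0$ and $v(x)$ are continuous, and nothing is assumed about their growth or the sign of $v$. The distribution $G(t,x,y)$ obeys

$$\partial_tG+\delta(y)\,\partial_x(vG-K\partial_xG)-D\,\partial_y^2G=0.\tag{2}$$

Particles are released at the reflecting end, $G(0,x,y)=\delta(x-1)\delta(y)$. To fix the solution at infinity, we absorb them at $x=b$ and let $b\to\infty$. If none escape, their number on the backbone is $1/(2\sqrt{\pi Dt})$. The fraction of these lying beyond $x$ is therefore

$$W(x,t)=1-2\sqrt{\pi Dt}\int_1^xG(t,x',0)\,dx',\tag{3}$$

and escaped particles are counted as lying at infinity. The moments, normalized as in [4], are $\langle x^q\rangle=1+q\int_1^\infty x^{q-1}W\,dx$, with $q>0$.

The Laplace transform of $G$ in time is $f(x)e^{-|y|\sqrt{p/D}}$, where $(vf-Kf')'+\lambda f=0$ for $x>1$ and $\lambda=2\sqrt{Dp}$. We work with the flux $J=vf-Kf'=1-\lambda\int_1^xf$. Since $J'=-\lambda f$,

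$$KJ''-vJ'=\lambda J,\qquad J(1)=1,\quad J'(b)=0.\tag{4}$$

This is the backward equation of an auxiliary diffusion with generator $K\partial_x^2-v\partial_x$, reflected at $b$. It is the Siegmund dual [13] of the backbone motion. Thus $J=\mathbb E\,e^{-\lambda T_x}$, where $T_x$ is its first passage time from $x$ to $1$. Raising $b$ only adds excursions to this passage. Hence $T_x$ increases to a limit, possibly infinite, and $J$ converges with its $\lambda$-derivatives to a positive solution of the differential equation.

The inverse Laplace transform of $e^{-\lambda T}/\lambda$ is $e^{-DT^2/t}/(2\sqrt{\pi Dt})$, so that

$$W(x,t)=\mathbb E\exp(-DT_x^2/t).\tag{5}$$

The fraction $W_1$ of all particles beyond $x$, including those in the teeth, has the transform $J/p$. By Craig's representation of the error function [14],

$$W_1(x,t)=\mathbb E\,\mathrm{erfc}\big(T_x\sqrt{D/t}\big)=\frac2\pi\int_0^{\pi/2}W(x,t\sin^2\theta)\,d\theta.\tag{6}$$

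Consequently $W_1(x,t)$ lies between $\frac2\pi\arcsin\sqrt\epsilon\;W(x,(1-\epsilon)t)$ and $W(x,t)$ for $0<\epsilon<1$. The growth laws and divergence times found below therefore hold for both ways of counting particles.

Put $S(x,\lambda)=-\ln J$, $r=\partial_xS$ and $B(x)=\int_1^xv/K$. Equation (4) becomes

$$r'=r^2+(vr-\lambda)/K,\qquad r(b)=0.\tag{7}$$

We need the spectral form of $r$, which is classical for passage times [15]. On $[x,b]$ take the operator $-K\partial^2+v\partial$, with a Dirichlet condition at $x$ and a Neumann condition at $b$. It is self-adjoint with the weight $e^{-B}/K$. Let $\lambda_j>0$ be its eigenvalues, and let $c_j$ be the expansion coefficients of the function $1$. The coefficients of $J(\cdot)/J(x)$ are then $c_j\lambda_j/(\lambda+\lambda_j)$. Integrating $(e^{-B}J')'=\lambda e^{-B}J/K$ over $[x,b]$ gives

$$r(x,\lambda)=e^{B(x)}\sum_jc_j^2\,\frac{\lambda\lambda_j}{\lambda+\lambda_j}.\tag{8}$$

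The $n$th derivative of the last fraction is $(-1)^{n-1}n!\,\lambda_j^2/(\lambda+\lambda_j)^{n+1}$. Summing and integrating over $x$, we obtain for $\lambda>0$ and real $\eta$

$$0\le-S_{\lambda\lambda}\le\frac{2S_\lambda}{\lambda},\qquad|S_{\lambda\lambda\lambda}(\lambda+i\eta)|\le\frac{6S_\lambda(\lambda)}{\lambda^2}.\tag{9}$$

Both $r$ and $S$ are positive, increasing and concave in $\lambda$. Therefore

$$\min(1,\kappa)\le\frac{r(x,\kappa\lambda)}{r(x,\lambda)}\le\max(1,\kappa),\tag{10}$$

and the same holds for $S$. These inequalities do not involve $b$, and they persist as $b\to\infty$.

Let us now estimate the tail. Write $c=D/t$ and define

$$A(x,t)=\max_{\lambda>0}\Big[S(x,\lambda)-\frac{\lambda^2t}{4D}\Big].\tag{11}$$

The maximum is attained at the unique root $\lambda_*$ of $S_\lambda=\lambda/2c$. Let $\mathbb E_*$ denote the average with the weight $e^{-\lambda_*T_x}/J$. Such exponential tilting is standard for lower tails [16]. Under this weight $T_x$ has the mean $T_*=\lambda_*/2c$ and the variance $\sigma^2=-S_{\lambda\lambda}(\lambda_*)$. The identity $cT^2=c(T-T_*)^2+\lambda_*T-\lambda_*^2/4c$ turns Eq. (5) into

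$$W=e^{-A}\,\mathbb E_*\,e^{-c(T_x-T_*)^2}.\tag{12}$$

The last factor is at most $1$, and by Jensen's inequality it is at least $e^{-c\sigma^2}$. Equation (9) gives $c\sigma^2\le2cT_*/\lambda_*=1$. Hence, *for every $v$ and $K$, and all $x>1$ and $t>0$,*

$$e^{-A(x,t)-1}\le W(x,t)\le e^{-A(x,t)}.\tag{13}$$

The prefactor can also be found. Put $Z=\sqrt c\,(T_x-T_*)$, and write $e^{-Z^2}$ as the average of $e^{i\xi Z}$ over the density $e^{-\xi^2/4}/2\sqrt\pi$. By Taylor's formula and Eq. (9), $\ln\mathbb E_*e^{i\xi Z}$ differs from $-c\sigma^2\xi^2/2$ by at most $|\xi|^3\sqrt c/2\lambda_*$. Both quantities have nonpositive real parts, so their exponentials differ by no more than this. The average of $|\xi|^3$ is $8/\sqrt\pi$. We obtain

$$\Big|\,We^{A}-\big(1+2D\sigma^2/t\big)^{-1/2}\Big|\le\frac4{\lambda_*}\sqrt{\frac D{\pi t}}.\tag{14}$$

The saddle-point approximation thus has an explicit error, uniform over all flows.

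We turn to the log-normal distribution. The expansion $S=\lambda m-\lambda^2V/2+\dots$ at finite $b$ defines the mean $m$ and the variance $V$ of $T_x$. Solving Eq. (7) to second order in $\lambda$, and using monotone convergence as $b\to\infty$, we find

$$\begin{aligned}
n(x)&=\int_x^\infty\frac{e^{B(x)-B(z)}}{K(z)}\,dz,\qquad m(x)=\int_1^xn(z)\,dz,\\
V(x)&=2\int_1^xdx'\int_{x'}^\infty n^2(z)\,e^{B(x')-B(z)}\,dz.
\end{aligned}\tag{15}$$

In integrated form, the law (1) with a parameter $a>0$ reads

$$\sup_{x\ge1}\big|W(x,t)-e^{-a^2\ln^2x/4t}\big|\to0\qquad(t\to\infty).\tag{16}$$

We show that *Eq. (16) holds if and only if, as $x\to\infty$,*

$$\frac{m(x)}{\ln x}\to\beta=\frac a{2\sqrt D},\qquad\frac{V(x)}{\ln^2x}\to0.\tag{17}$$

Since $W$ is monotone in $x$, Eq. (16) is equivalent to convergence at each fixed value of $\ln x/\sqrt t$. By Eq. (5), this means that $\mathbb E\exp[-z(T_x/\ln x)^2]\to e^{-z\beta^2}$ for every $z>0$. By the continuity theorem for Laplace transforms, it is in turn equivalent to $T_x/\ln x\to\beta$ in probability. Chebyshev's inequality shows that Eq. (17) is sufficient.

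For necessity, assume this convergence. Label points by their level $w=\ln x$, and write $T(w)$ for $T_x$. Let $\Pi(w)$ be the probability that the auxiliary diffusion, started at $w$, reaches $2w$ before $0$. The strong Markov property gives

$$\mathbb P\{T(w)>\tfrac32\beta w\}\ge\Pi(w)\,\mathbb P\{T(2w)>\tfrac32\beta w\}.$$

The left side tends to $0$ and the last factor tends to $1$. Thus, for all large $w$, we have $\Pi(w)\le1/16$ and also $\mathbb P\{T(w)>2\beta w\}\le1/2$.

The level $2^jw$ is then reached with probability at most $16^{-j}$. From any point below that level, the passage ends within the time $2^{j+1}\beta w$ with probability at least $1/2$. Taking $4j$ such time intervals, we get

$$\mathbb P\{T(w)>j\,2^{j+3}\beta w\}\le2\cdot16^{-j},\qquad j\ge1.$$

Each step holds for all sufficiently large $b$, and hence in the limit. The third moment of $T(w)/w$ is therefore bounded. Its first two moments must converge, and this proves Eq. (17).

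For $v=v_1x$ and $K=dx^2$ with $v_1+d>0$, Eq. (15) gives $m=\ln x/(v_1+d)$ and $V=2d\ln x/(v_1+d)^3$, and we recover Eq. (1). However, neither convection nor a power law is needed. Take $v=0$ and $K=x^2k(\ln x)$, with $k$ between two positive constants. Then $m=\int_0^{\ln x}dw/k+O(1)$ and $V=O(\ln x)$. In this case the distribution is log-normal exactly when $1/k$ has a mean value on the half-line.

Next we ask when the transport is Lévy-like, in the sense that moments diverge. Let $q_c(t)$ be the supremum of the orders of the finite moments. The inequality $x^qW\le\langle x^q\rangle$, the integral for $\langle x^q\rangle$, and Eq. (13) give $q_c(t)=\liminf_{x\to\infty}A(x,t)/\ln x$. Define

$$\Lambda=\liminf_{x\to\infty}\frac{S(x,\sqrt{\ln x})}{\ln x}.\tag{18}$$

Substitute $\lambda=\kappa\sqrt{\ln x}$ in Eq. (11), bound $S$ by Eq. (10), and maximize over $\kappa$. The result is

$$\min\Big(\frac\Lambda2,\frac{D\Lambda^2}t\Big)\le q_c(t)\le\max\Big(\Lambda,\frac{D\Lambda^2}t\Big).\tag{19}$$

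Thus *every flow belongs to one of three classes, and the class does not depend on time.* For $\Lambda=\infty$ all moments are finite. For $0<\Lambda<\infty$ the low moments are finite and the high ones diverge. For $\Lambda=0$ all moments diverge at every $t>0$.

The answer is explicit when $V(\infty)<\infty$. Equation (8) gives $\lambda n-\lambda^2V'/2\le r\le\lambda n$. Integrate the upper bound from $1$. Integrate the lower bound from a point $x_0$ with $V(\infty)-V(x_0)\le\epsilon$. Then, for $x>x_0$,

$$\frac{D[m(x)-m(x_0)]^2}{t+2D\epsilon}\le A\le\frac{Dm^2(x)}t,\qquad\text{so}\quad q_c(t)=\frac Dt\liminf_{x\to\infty}\frac{m^2(x)}{\ln x}.\tag{20}$$

As an example, take a constant $K$ and $v=v_sx^s$ with $v_s>0$ and $0<s<1$. Then $n\sim1/v$ and $V'\le2K/v^3$. For $s>1/3$, Eq. (20) proves the tail exponent $Dx^{2-2s}/[v_s^2(1-s)^2t]$ of [4], at fixed $t$ and $x\to\infty$. For $s<1/3$ that exponent fails in this limit, because Eq. (7) gives $r\le\sqrt{\lambda/K}$ and hence $A=O(x^{4/3})$.

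Equation (20) places the frontier at $m\propto\sqrt{\ln x}$, whereas the log-normal law requires $m\propto\ln x$. To resolve this region, with diffusion allowed to be as strong as convection, we consider

$$v=[u+o(1)]\,x\ln^\gamma x,\qquad K=[d+o(1)]\,x^2\ln^\gamma x\qquad(x\to\infty),\tag{21}$$

where $d\ge0$ and $g=u+d>0$. The value $d=0$ includes a constant diffusivity, and no derivatives of $v$ or $K$ are required. Put

$$\psi(q)=dq^2+gq,$$

and let $\rho$ be the inverse function of $\psi$ on $[0,\infty)$.

In terms of $w=\ln x$ and $R=xr$, Eq. (7) reads

$$k\,\partial_wR=kR^2+\mu R-\lambda,\tag{22}$$

where $k=K/x^2=[d+o(1)]w^\gamma$ and $\mu=k+v/x=[g+o(1)]w^\gamma$. At $b=\infty$ the solution is positive and finite for all $w$. This alone implies that

$$R(w,\kappa w^\gamma)\to\rho(\kappa)\qquad(w\to\infty)\tag{23}$$

for each $\kappa>0$. To see this, fix $\epsilon>0$, put $\lambda=\kappa w^\gamma$, and follow the solution on $[w,w+L]$, where $L$ is fixed and $w$ is large.

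If $R\ge\rho(\kappa)+\epsilon$, then $(1-\delta)(kR^2+\mu R)\ge\lambda$, with some $\delta>0$ independent of $L$. Hence $\partial_wR\ge\delta R^2$, and $R$ blows up within a distance $1/(\delta\epsilon)$. If $R\le\rho(\kappa)-\epsilon$, then $kR^2+\mu R\le(1-\delta)\lambda$. Hence $\partial_wR\le-\delta\kappa/(d+1)$, and $R$ reaches zero within a bounded distance. For large enough $L$ both cases are contradictory, which proves Eq. (23).

Let first $\gamma<1$. By Eqs. (10) and (23), $R(w',\lambda)\le C(1+\lambda/w'^\gamma)$ for $w'$ above a fixed level. The region below that level contributes $O(1+\lambda)$ to $S$. Dominated convergence gives

$$\frac{S(e^w,\kappa w^\gamma)}w\to h(\kappa)=\int_0^1\rho(\kappa z^{-\gamma})\,dz.\tag{24}$$

The function $h$ is increasing, concave and unbounded, with $h(0)=0$. By monotonicity, the convergence is uniform for bounded $\kappa$. By Eq. (10), the left side is at most $C(1+\kappa)$. We may therefore take the limit inside Eq. (11). With $\tau=tw^{2\gamma-1}$,

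$$\frac Aw\to I(\tau)=\max_{\kappa>0}\Big[h(\kappa)-\frac{\kappa^2\tau}{4D}\Big],\tag{25}$$

uniformly for $\tau$ in compact subsets of $(0,\infty)$. At the maximum,

$$\tau=\frac{2Dh'(\kappa)}\kappa,\qquad I=h-\frac{\kappa h'}2,\qquad I'(\tau)=-\frac{\kappa^2}{4D}.$$

Integration by parts in Eq. (24) also gives

$$h(\kappa)-\gamma\kappa h'(\kappa)=\rho(\kappa).\tag{26}$$

For $\gamma<1/2$, put $N=t^{1/(1-2\gamma)}$ and $w=\omega N$, so that $\tau=\omega^{2\gamma-1}$. By Eq. (13), $\langle x^q\rangle$ is within a factor $e$ of $1+q\int_0^\infty e^{qw-A}dw$. The region $\omega<\epsilon$ contributes at most $e^{q\epsilon N}$. For large $\omega$, choosing $\kappa$ with $h(\kappa)>q+2$ in Eq. (11) shows that $A\ge(q+1)w$. On the remaining range Eq. (25) is uniform, and therefore

$$\frac{\ln\langle x^q\rangle}N\to\max_{\omega>0}\big[q\omega-\omega I(\omega^{2\gamma-1})\big].$$

By Eq. (26), the derivative of the bracket is $q-\rho(\kappa)$. Here $\kappa$ increases from $0$ to $\infty$ with $\omega$, so the maximum lies at $\kappa=\psi(q)$. Its value is $\omega(\tfrac12-\gamma)\kappa h'$. Hence, *for $\gamma<1/2$ all moments are finite, and as $t\to\infty$*

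$$\ln\langle x^q\rangle\sim\Big(\frac12-\gamma\Big)\kappa h'(\kappa)\Big[\frac{\kappa t}{2Dh'(\kappa)}\Big]^{\frac1{1-2\gamma}},\qquad\kappa=\psi(q).\tag{27}$$

For $\gamma=0$ this is $\psi^2(q)t/4D$, the rate of the exactly solvable geometric Brownian motion [8]. In particular, $\ln\langle x^2\rangle\sim(u+3d)^2t/D$. The log-normal bulk alone would give $(u+d)^2t/D$, as in [4].

For $\gamma=1/2$ we have $\tau=t$, and Eq. (26) gives $I(t)=\rho(\kappa)$. The substitution $q'=\rho(\kappa z^{-1/2})$ in the derivative of Eq. (24) yields $h'(\kappa)=2\kappa\int_{\rho(\kappa)}^\infty dq'/\psi^2(q')$. We insert this in $t=2Dh'/\kappa$ and define

$$t_q=4D\int_q^\infty\frac{dq'}{\psi^2(q')}=\frac{4D}{g^2}\Big[\frac1q+\frac d{dq+g}-\frac{2d}g\ln\Big(1+\frac g{dq}\Big)\Big].\tag{28}$$

Thus, *for $\gamma=1/2$ the tail is $W=x^{-q_c(t)+o(1)}$, where $q_c(t)$ is the root of $t_q=t$. The moment of order $q$ is finite for $t<t_q$ and infinite for $t>t_q$.* For $d=0$ this gives $q_c(t)=4D/(u^2t)$, and the mean squared displacement ceases to exist after the time $2D/u^2$.

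For $\gamma>1/2$, Eqs. (10) and (23) give $R(w',\lambda)\le2\rho(\epsilon)[1+\lambda/(\epsilon w'^\gamma)]$ for any $\epsilon>0$ and large $w'$. It follows that $S(e^w,\sqrt w)\le2\rho(\epsilon)w+o(w)$. Therefore $\Lambda=0$, and *all moments diverge at every $t>0$.*

It remains to evaluate Eq. (15) for these flows. In the variable $w$,

$$xn=\int_w^\infty\frac{dw'}{k(w')}\exp\Big(-\int_w^{w'}\frac\mu k\Big).$$

This is an average of $1/\mu$ over a probability density with exponential tails, since $\mu/k$ is bounded below by a positive constant at large $w$. Hence $xn\sim1/(gw^\gamma)$, and similarly $xV'=O(w^{-2\gamma})$. The criterion (17) is met exactly when $\gamma=0$. By Feller's test [17], particles reach infinity in finite time exactly when $m(\infty)<\infty$, that is, when $\gamma>1$.

To conclude, the single exponent $s=1$ contains a whole sequence of regimes. For $\gamma<0$ the moments grow as stretched exponentials. At $\gamma=0$ the packet is log-normal and the growth is exponential. For $0<\gamma<1/2$ the growth is faster than exponential, but every moment remains finite. The Lévy frontier is $\gamma=1/2$, where the moments diverge one after another at the times (28). For $1/2<\gamma\le1$ no moment exists, although no particle is lost. For $\gamma>1$ particles escape to infinity. Outside the family (21), the criteria (17) and (19) apply to any flow.

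We end with a remark on the teeth. Other teeth change only the relation between $\lambda$ and $p$, which becomes $\lambda=\phi(p)$ with $\phi$ the Laplace exponent of a subordinator. Then $W_1(x,\cdot)$ is the distribution function of a random time with the transform $J(x,\phi(p))$. Suppose that $\phi(p)\sim\phi_0p^\alpha$ as $p\to\infty$, with $0<\alpha<1$, and take $\gamma=\alpha$. Equation (24) gives $S(e^w,\phi(zw))/w\to H(z)=h(\phi_0z^\alpha)$. With $\kappa=\phi_0z^\alpha$, the substitution used above and Eq. (26) show that $H-zH'=\rho(\kappa)$, and that $H'(z)$ equals

$$t_q=\int_q^\infty\Big[\frac{\phi_0}{\psi(q')}\Big]^{1/\alpha}dq'\tag{29}$$

at $q=\rho(\kappa)$. Since $H'$ is continuous and takes every positive value, the Gärtner–Ellis theorem [18], applied after an exponential tilt, gives $-\ln W_1/w\to\max_z[H(z)-zt]$. The tail is again a power law, and the moments diverge at the times (29). Without backbone diffusion, the threshold $\gamma=\alpha$ corresponds to the known criterion for exponential moments of powers of an inverse subordinator [19].

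Reflecting teeth of length $\ell$ have $\phi=2\sqrt{Dp}\,\tanh(\ell\sqrt{p/D})$, so Eq. (29) reduces to Eq. (28). The divergence times therefore do not depend on the length of the teeth. They do depend on the zero width of the backbone assumed in Eq. (2). A finite width makes $\phi$ linear at large $p$, and that case is not covered by Eq. (29).

---

[1] G. H. Weiss and S. Havlin, Physica A **134**, 474 (1986).

[2] V. E. Arkhincheev and E. M. Baskin, Sov. Phys. JETP **73**, 161 (1991).

[3] R. Metzler and J. Klafter, Phys. Rep. **339**, 1 (2000).

[4] E. Baskin and A. Iomin, arXiv:cond-mat/0405086; see also Phys. Rev. Lett. **93**, 120603 (2004).

[5] A. Iomin and E. Baskin, Phys. Rev. E **71**, 061101 (2005).

[6] A. Iomin, Chaos Solitons Fractals **139**, 110305 (2020).

[7] T. Sandev, A. Iomin, and L. Kocarev, Phys. Rev. E **102**, 042109 (2020).

[8] V. Stojkoski, T. Sandev, L. Basnarkov, L. Kocarev, and R. Metzler, Entropy **22**, 1432 (2020).

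[9] T. Sandev, A. Schulz, H. Kantz, and A. Iomin, Chaos Solitons Fractals **114**, 551 (2018).

[10] Z.-Q. Chen, P. Kim, T. Kumagai, and J. Wang, arXiv:1708.05863.

[11] S. Cho and P. Kim, arXiv:1905.00341.

[12] A. Mijatović and F. Virgili, arXiv:2610.13302.

[13] D. Siegmund, Ann. Probab. **4**, 914 (1976).

[14] J. W. Craig, in *Proc. IEEE MILCOM '91*, p. 571.

[15] L. Bondesson, Z. Wahrsch. verw. Gebiete **57**, 39 (1981); J. T. Kent, Ann. Probab. **10**, 207 (1982).

[16] N. C. Jain and W. E. Pruitt, Ann. Probab. **15**, 75 (1987).

[17] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus* (Springer, 1991), Sec. 5.5.

[18] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), Sec. 2.3.

[19] S. Jin and K. Kobayashi, J. Math. Anal. Appl. **476**, 619 (2019); see also I. Biočić, S. Jin, and K. Kobayashi, arXiv:2611.33075.
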